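\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}

\title{\Large\bf On scalar flat metrics with vanishing or sign-changing\\ prescribed mean curvature in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

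\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $M$ be a compact three-manifold with boundary, of positive type and not conformal to the ball. Escobar showed that every function $H$ which is positive somewhere is the mean curvature of a scalar flat conformal metric. Felli and Ould Ahmedou proved that these metrics form a compact set if the boundary is umbilic and $H>0$. We treat arbitrary boundaries and let $H$ vanish or change sign. A priori bounds hold uniformly on a $C^2$ neighbourhood of $H$ if and only if $\Delta H>0$ wherever $H$ and $\n H$ both vanish. Compactness also holds for every nonnegative $H\in C^{2,\alpha}$ and every real analytic $H$, and in all three cases the total degree is $-1$. On every such $M$, compactness and even the energy bound fail for some nonnegative $H\in C^2$ and for some $H\in C^\infty$.

\medskip\noindent{\bf MSC classification:} 35J65, 35B44, 35B45, 53C21.
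\end{abstract}

\section{Introduction}

Escobar \cite{E1,E2} began the study of the functions that occur as boundary mean curvatures of scalar flat metrics in a given conformal class. Let $(M,g)$ be a smooth compact connected three dimensional Riemannian manifold with boundary $\Sigma$, outer normal $\nu$, scalar curvature $R_g$ and mean curvature $h_g$. Put $L_g=\Delta_g-\frac18R_g$ and $B_g=\pa_\nu+\frac12h_g$. The metric $u^4g$ is scalar flat with mean curvature $2H$ exactly when $u$ solves, for $q=3$,
\begin{equation}\tag{$P_{H,q}$}
\begin{cases}
L_gu=0,\quad u>0,&\text{in }M,\\
B_gu=Hu^q,&\text{on }\Sigma.
\end{cases}
\end{equation}
For $1<q\le3$ let $\cM_{H,q}\subset C^2(M)$ be the set of solutions. The manifold is called \emph{positive} if
\[
\|u\|^2=\int_M\Big(|\n_g u|^2+\frac18R_gu^2\Big)+\frac12\int_\Sigma h_gu^2
\]
defines an equivalent norm on $H^1(M)$. If $M$ is positive and not conformally equivalent to the ball, then $(P_{H,3})$ is solvable if and only if $H$ is positive somewhere \cite{E2}.

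Felli and Ould Ahmedou \cite{FA} proved that on such a manifold $\cM_{H,q}$ is compact and has total degree $-1$, under two further hypotheses: $\Sigma$ is umbilic, and $H\in C^2$ is positive everywhere. For constant $H$, umbilicity was removed by Almaraz, de Queiroz and Wang \cite{AQW}. The constant case in higher dimensions was studied in \cite{Al,KMW}, among other works, and its exact range of compactness was recently found by Gong, Kim, Musso and Wei \cite{GKMW}. For coefficients which change sign, the classical a priori estimates require the coefficient to vanish in a controlled way along a regular hypersurface. See \cite{BCN,CL} for interior equations and \cite{Z,CZ} for boundary and fractional ones.

It is natural to ask whether Escobar's condition for existence already gives compactness. We show that it does for analytic $H$ and that it does not for smooth $H$. Everything depends on the set of \emph{critical zeros}
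\[
\cZ(H)=\{p\in\Sigma:\ H(p)=0,\ \n H(p)=0\}.
\]
No assumption is made on the second fundamental form of $\Sigma$.

\begin{thm}\label{t:main}
Let $(M,g)$ be a positive three dimensional manifold as above, not conformally equivalent to the ball. Let $H$ be positive somewhere and satisfy one of the following conditions:
\begin{itemize}
\item[\rm(a)] $H\in C^2(\Sigma)$, and $\Delta_\Sigma H>0$ on $\cZ(H)$;
\item[\rm(b)] $H\in C^{2,\alpha}(\Sigma)$ for some $\alpha>0$, and $H\ge0$;
\item[\rm(c)] $H\in C^\infty(\Sigma)$, and $|\n H|\ge H^\theta$ on $\{0<H<\e\}$ for some $\theta<1$ and $\e>0$.
\end{itemize}
Then for every $\e_0>0$ there is $C$ such that
\[
\frac1C\le u\le C\quad\text{and}\quad\|u\|_{C^{2,1/2}(M)}\le C\qquad\text{for all }u\in\bigcup_{1+\e_0\le q\le3}\cM_{H,q}.
\]
In case {\rm(a)} one constant serves for all functions in a $C^2$ neighbourhood of $H$. In case {\rm(b)} it depends on $H$ only through $\alpha$, an upper bound for $\|H\|_{C^{2,\alpha}}$ and a positive lower bound for $\max H$. In all cases the total Leray--Schauder degree of the solutions of $(P_{H,q})$ equals $-1$ for $1<q\le3$.
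\end{thm}

Condition (a) is conformally invariant and holds whenever $0$ is not a critical value of $H$, in particular for all positive $H\in C^2$. By \L ojasiewicz's gradient inequality \cite{Lo}, condition (c) holds for every $H$ which is real analytic in some smooth atlas of $\Sigma$. It also holds for every smooth Morse function. Our second theorem shows that (a) is optimal, that $\alpha=0$ is not allowed in (b), and that the inequality in (c) cannot be dropped.

\begin{thm}\label{t:sharp}
Let $(M,g)$ be as in Theorem \ref{t:main}.
\begin{itemize}
\item[\rm(a)] If $H\in C^2(\Sigma)$ and $\Delta_\Sigma H\le0$ at some point of $\cZ(H)$, there are $\psi_k\to0$ in $C^\infty(\Sigma)$ and $u_k\in\cM_{H+\psi_k,3}$ with $\|u_k\|\to\infty$.
\item[\rm(b)] There is $H\in C^2(\Sigma)$, positive except at one point, such that $\cM_{H,3}$ is unbounded in $H^1(M)$.
\item[\rm(c)] There is a sign-changing $H\in C^\infty(\Sigma)$ such that $\cM_{H,3}$ is unbounded in $H^1(M)$.
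\end{itemize}
\end{thm}

Thus, among $C^2$ functions which are positive somewhere, condition (a) is necessary and sufficient for locally uniform bounds, in $C^2$ or in $H^1$. We do not characterize the individual smooth functions with a compact solution set.

As in \cite{LZ3,FA,AQW}, we follow Schoen's plan of playing a Pohozaev identity against the positive mass theorem. Near a zero of $H$, however, the field of a bubble need not tend to zero, and the negative part of $H$ may hide it. We control this field by a monotonicity formula for spherical means of $u^{1-q}$, which involves $H$ only through its means over circles. It combines the substitution $u^{1-q}$ of Kazdan and Warner \cite{KW} with a frequency computation in the style of Almgren and Garofalo--Lin \cite{GL}. We then select a bubble with the weakest field and estimate its radius of influence, in the sense of Druet \cite{D}. This replaces the analysis of isolated simple blow-up points. Theorem \ref{t:sharp} is proved by a Lyapunov--Schmidt reduction. On surfaces, bubbling at a small positive maximum of the prescribed curvature was found in \cite{BGS,dPR}.

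Section 2 contains the monotonicity formula and the estimates near one bubble. In Section 3 we show that no other bubble comes close to the selected one. Theorem \ref{t:main} is proved in Section 4 and Theorem \ref{t:sharp} in Section 5. The Appendix records the classification results and the properties of the Green function that we use.

\section{Local blow-up analysis}

Let $\varphi>0$ be the first eigenfunction of $-L_g$ under the condition $B_g\varphi=0$. Replacing $(g,u,H)$ by $(\varphi^4g,u/\varphi,\varphi^{q-3}H)$, we assume from now on that $R_g>0$ and $h_g=0$. Conditions (a)--(c) are preserved, with other $\theta$ and $\e$.

In Fermi coordinates $x=(x',x_3)$ centered at $\xi\in\Sigma$, let $B_r^+=B_r^+(\xi)$ be the half ball of radius $r$, and let $S_r$ and $D_r$ be the curved and flat parts of its boundary. We take $r\le r_0$, where $r_0$ is small and depends only on $(M,g)$. The problem reads
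\begin{equation}\label{e:coord}
\dv(\cA\n u)=bu\ \text{ in }B_r^+,\qquad-\pa_3u=Hu^q\ \text{ on }D_r,
\end{equation}
where $b>0$ and $\cA=\sqrt{\det g}\,g^{-1}$ are smooth, and
\begin{equation}\label{e:A}
\cA=I+2x_3\Pi+O(|x|^2),\qquad\cA^{13}=\cA^{23}=0,\qquad J:=\cA^{33}(x',0)=1+O(|x'|^2).
\end{equation}
Here $\Pi$, the second fundamental form at $\xi$, is a trace-free $2\times2$ matrix extended by zero. In coordinates, derivatives and measures are Euclidean. For $u\in\cM_{H,q}$ we set
\[
m(\xi,r)=u(re_3),\qquad a=Hu^{q-1}.
\]
We fix an interior point $o\in M$ and assume $q\ge1+\e_0$. The constants in the next two lemmas do not depend on $H$ or $u$.

\begin{lem}\label{l:lin}
{\rm(i)} If $H\ge k>0$ on a disc of radius $r/8$ in $D_r(\xi)$, then $kr\,m(\xi,r)^{q-1}\le C$.

{\rm(ii)} If $a\le\Lambda/r$ on $D_r(\xi)$, then $u\le C(\Lambda)\,m(\xi,r)$ on $B^+_{r/2}(\xi)$.

{\rm(iii)} $m(\xi,r)\le Cr^{-2}u(o)$.
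\end{lem}

\begin{proof}
By the interior Harnack inequality, $u$ is comparable to $m=m(\xi,r)$ on $B_r^+\cap\{x_3\ge\delta r\}$, with a constant polynomial in $1/\delta$. Hence $\fint_{B_r^+}u^s\le Cm^s$ for a small $s>0$, and Moser's estimate for subsolutions gives (ii). In (i), $u$ is a supersolution of the Neumann problem over the given disc, so the weak Harnack inequality gives $u\ge cm$ on the concentric disc of radius $r/16$. Testing the equation with $\eta^2/u$, where $\eta$ is a cut-off function adapted to these discs, gives $\int_\Sigma a\eta^2\le\int_M(|\n_g\eta|^2+\frac18R_g\eta^2)\le Cr$. This proves (i). Finally, the Poisson kernel of $L_g$ is at most $Cr^{-2}$ at distance $r$ from $\Sigma$ and is bounded below at $o$, which gives (iii).
\end{proof}

With $w=u^{1-q}$ and $n=x/|x|$, define
\[
\cW(r)=\int_{S_r}w\,\cA(n,n),\qquad V(\xi,r)=\Big(\frac{\cW(r)}{2\pi r^2}\Big)^{-\frac1{q-1}},\qquad\bar H(\xi,r)=\fint_{\pa D_r}JH.
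\]
The interior Harnack inequality gives $V\le Cm$.

\begin{lem}\label{l:mono}
There is $\e_1>0$ with the following property. Suppose that $r_1\le r_0$, $\omega\ge0$ and
\begin{equation}\label{e:tame}
\bar H(\xi,r)\ge-\omega r^2\ \text{ for }r\le r_1,\qquad\omega r_1^3\,m(\xi,r_1)^{q-1}\le\e_1.
\end{equation}
Then on $(0,r_1/4]$ the function $e^{6\sqrt{r/r_1}}\,rV(\xi,r)$ is nondecreasing, and $m(\xi,r)\le CV(\xi,r)$.
\end{lem}

\begin{proof}
We have $\dv(\cA\n w)=\frac q{q-1}\cA(\n w,\n w)/w-(q-1)bw$ and $\pa_\nu w=-(q-1)H$. Therefore
\begin{equation}\label{e:flux}
\cF(r):=\int_{S_r}\cA(\n w,n)=\frac q{q-1}\int_{B_r^+}\frac{\cA(\n w,\n w)}w-(q-1)\int_{B_r^+}bw+(q-1)\int_{D_r}JH.
\end{equation}
Since $\cA n$ is tangent to $D_r$, we have $\cW=\int_{B_r^+}\dv(w\cA n)$, so $\cW'=\cF+(2/r+O(1))\cW$. By the Cauchy--Schwarz inequality, $\cF^2\le\cW\int_{S_r}\cA(\n w,\n w)/w$. Thus $N=r\cF/((q-1)\cW)$ satisfies
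\begin{equation}\label{e:ric}
r(\log rV)'=1-N+O(r),\qquad rN'\ge N^2-N+r\bar HV^{q-1}-Cr(1+|N|).
\end{equation}

Put $t=\sqrt{r/r_1}$ and $\sigma=\omega r^3V^{q-1}$. Let $(s,r_1]$ be the largest interval on which $\sigma\le t/4$. Since $V\le Cm$, we have $s<r_1/4$ if $\e_1$ is small. The function $\bar N=1/(1-t)$ satisfies $\bar N^2-\bar N=t\bar N^2=2r\bar N'$. As $r_0$ is small, \eqref{e:ric} gives $N'>\bar N'$ at any point of $(s,r_1)$ where $N=\bar N$. But $N(r_1)$ is finite, while $\bar N\to\infty$ at $r_1$. Hence $N<\bar N$ on $(s,r_1)$. On $(s,r_1/4]$ this gives $r(\log rV)'\ge-3t$, which is the asserted monotonicity. It implies $V\le Cm(\xi,r_1)r_1/r$ on $(s,r_1]$. Since $q\le3$, we get $\sigma\le C\e_1t^2\le t/8$ there. Consequently $s=0$.

Let now $r\le r_1/4$ and $f=w^{1/2}$. We know that $N\le2$ and $\sigma\le1$, so \eqref{e:flux} and the Poincar\'e inequality give $\int_{B_r^+}|\n f|^2\le C\cW/r$. The trace inequality then gives $\|f\|^2_{L^4(S_r)}\le C\cW/r$. By H\"older's inequality, the band $\{x_3<\delta r\}$ contributes at most $C\delta^{1/2}\cW$ to $\cW$. Fixing a small $\delta$ and using $u\ge cm$ outside the band, we obtain $\cW\le Cr^2m^{1-q}$.
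\end{proof}

The same computation yields a Liouville theorem. For bounded solutions, results of this kind are known by the method of moving planes \cite{Z,CZ}.

\begin{lem}\label{l:liou}
For $1<q\le3$ there is no positive harmonic function $u\in C^2(\overline{\R^3_+})$ with $\pa_\nu u=x_1u^q$.
\end{lem}

\begin{proof}
Take $\xi=0$. Then $\bar H=0$, and \eqref{e:flux} and \eqref{e:ric} hold for all $r>0$ with $b=0$ and no error terms. So $N\ge0$. Also $N\le1$, since $N$ does not blow up, and thus $rV$ is nondecreasing. The proof of Lemma \ref{l:lin}(i) gives $V\le Cr^{-2/(q-1)}$. Hence $q=3$, $rV$ increases to a finite limit $\mu$, and $\int_1^\infty(1-N)\,dr/r<\infty$. For $f=1/u$, differentiating \eqref{e:flux} gives the identity
\[
rN'=\frac{3r^2}{\cW}\int_{S_r}\Big|\n f-\frac frn\Big|^2-(1-N)(3-2N).
\]
So the first term on the right is integrable against $dr/r$ on $(1,\infty)$. It follows that $f_R=f(R\,\cdot)/R$ converges to $|x|/\mu$ in $H^1(B_2^+\setminus B_1^+)$ as $R\to\infty$. Now $\Delta f_R^2=6|\n f_R|^2$ and $\pa_\nu f_R^2=-2x_1$. Test this with $x_1\eta(|x|)$, where $0\le\eta\in C_c^\infty(1,2)$ and $\eta\not\equiv0$. The interior integrals tend to zero by oddness. We obtain $\int_{\R^2}x_1^2\eta=0$, which is false.
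\end{proof}

From here to the end of the proof of the a priori bound, we consider $u_i\in\cM_{H_i,q_i}$ with $q_i=3-\tau_i\to q>1$ and $H_i\to H$ in $C^2(\Sigma)$. We assume that $H$ is positive somewhere and that one of the following holds:
\begin{itemize}
\item[(a)] $\Delta_\Sigma H>0$ on $\cZ(H)$;
\item[(b)] the $H_i$ are nonnegative and bounded in $C^{2,\alpha}$;
\item[(c)] $H$ satisfies condition (c) of Theorem \ref{t:main}, and $H_i=\varphi_iH$ with $\varphi_i\to1$ in $C^\infty$.
\end{itemize}
The factors $\varphi_i$ account for the conformal change above. We may assume $\alpha\le1/2$, and we put $\alpha=1/2$ in cases (a) and (c). We pass to subsequences freely, and constants may depend on the sequences but not on $i$. Lemma \ref{l:lin}(i) gives $u_i(o)\le C$, so
\begin{equation}\label{e:m}
m_i(\xi,r)\le Cr^{-2}.
\end{equation}

\begin{df}
A point $p\in\Sigma$ is a \emph{blow-up point} if $a_i(y_i)\to+\infty$ along a subsequence, for some $y_i\to p$. It is \emph{tame} if there are $r_1$, $\omega$ and a neighbourhood of $p$ such that, for large $i$, \eqref{e:tame} holds for $u_i$ at all points $\xi$ of that neighbourhood with $H_i(\xi)\ge0$. A \emph{peak} is a sequence $y_i\in\Sigma$, converging to a tame point, such that $\la_i:=1/a_i(y_i)\to0^+$ and $\la_ia_i$ is bounded above on $D_{R\la_i}(y_i)$ for each fixed $R$. Its \emph{charge} is $\mu_i=\la_iu_i(y_i)$.
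\end{df}

By Lemma \ref{l:lin}(ii), $u_i$ is bounded near any point which is not a blow-up point.

\begin{lem}\label{l:tame}
Every $p\in\Sigma$ is tame, except possibly, in case {\rm(c)}, when $p\in\cZ(H)$ and $\Delta_\Sigma H(p)<0$.
\end{lem}

\begin{proof}
Let $\xi$ be near $p$, with $H_i(\xi)\ge0$. Taylor's formula gives, uniformly,
\[
\bar H_i(\xi,r)\ge\fint_{\pa D_r}J\,(H_i-H_i(\xi))=\tfrac14\Delta_\Sigma H_i(\xi)\,r^2+o(r^2).
\]
In case (c) the error is $O(r^4)$. Suppose that $p\notin\cZ(H)$. For small $r$ we have $H_i\ge cr$ on a disc of radius $r/8$ in $D_r(\xi)$, so $m_i^{q_i-1}\le Cr^{-2}$. Thus \eqref{e:tame} holds with $\omega=C$ and $r_1$ small. Suppose that $p\in\cZ(H)$. In cases (a) and (b) take $\omega=0$. In case (c) with $\Delta_\Sigma H(p)\ge0$, we can take $\omega=Cr_1^2$ on a neighbourhood depending on $r_1$. Then \eqref{e:m} gives $\omega r_1^3m_i^{q_i-1}\le Cr_1$.
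\end{proof}

Let $U(y)=|y+e_3|^{-1}$. This function is harmonic in $\R^3_+$, and $\pa_\nu U=U^3$.

\begin{lem}\label{l:peak}
If $y_i$ is a peak, then $q=3$, $\mu_i\le C$, and
\begin{equation}\label{e:charge}
r\,m_i(y_i,r)\ge c\mu_i\qquad\text{for }\la_i\le r\le r_1/4.
\end{equation}
In Fermi coordinates at $y_i$, the functions $H_i(\la_i\,\cdot)/H_i(y_i)$ and $u_i(\la_i\,\cdot)/u_i(y_i)$ converge in $C^2_{\rm loc}$ to $1$ and to a translated and dilated copy of $U$, respectively.
\end{lem}

\begin{proof}
Put $m_i=m_i(y_i,\la_i)$. Lemma \ref{l:mono} and \eqref{e:m} give $\la_im_i\le Cr\,m_i(y_i,r)\le C'$ for $\la_i\le r\le r_1/4$. The functions $\tilde u_i=u_i(\la_i\,\cdot)/m_i$ are locally bounded by Lemma \ref{l:lin}(ii). They satisfy $\pa_\nu\tilde u_i=\tilde H_i\tilde u_i^{q_i}$, where $\tilde H_i=\la_im_i^{q_i-1}H_i(\la_i\,\cdot)$. We have $|\n^2\tilde H_i|\le C\la_i$, and $\tilde H_i(0)=\tilde u_i(0)^{1-q_i}\ge c$. Lemma \ref{l:lin}(i) now bounds $\tilde H_i(0)+|\n\tilde H_i(0)|$.

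So $\tilde H_i$ converges to an affine function which is positive at $0$. By elliptic estimates $\tilde u_i$ converges in $C^2_{\rm loc}$ to a solution of the limit problem. This solution equals $1$ at $e_3$, so it is positive up to the boundary by Hopf's lemma. By Lemma \ref{l:liou} the affine function is constant, and Theorem \ref{t:class} applies. In particular $u_i(y_i)$ is comparable to $m_i$, and all the claims follow.
\end{proof}

Moving a peak by $O(\la_i)$, we obtain a \emph{centered} peak $x_i$. This means that $x_i$ is a critical point of $u_i|_\Sigma$ and that $v_i:=u_i(\la_i\,\cdot)/u_i(x_i)\to U$ in $C^2_{\rm loc}$. The move changes $\la_i$ and $\mu_i$ by bounded factors. For a centered peak we write
\begin{equation}\label{e:kappa}
h_i=H_i(x_i),\qquad K_i=\frac{H_i(\la_i\,\cdot)}{h_i},\qquad\kappa_i=\frac{\la_i}{h_i}=\la_i^{\tau_i}\mu_i^{q_i-1}\le C.
\end{equation}
Then $|\n^2K_i|\le C\la_i\kappa_i$. Moreover $\cL_iv_i=0$ and $\pa_\nu v_i=K_iv_i^{q_i}$, where $\cL_i=\dv(\cA(\la_iy)\n)-\la_i^2b(\la_iy)$. In the next two propositions we assume that
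\begin{equation}\label{e:rho}
\rho_i\le r_0,\qquad R_i:=\rho_i/\la_i\to\infty,\qquad v_i\le2U\ \text{ in }B^+_{R_i}.
\end{equation}
The first one adapts a familiar argument by contradiction; compare \cite{Ma,Al,AQW}.

\begin{pro}\label{p:est}
Under \eqref{e:rho}, we have $\tau_i+|\n K_i(0)|\le CR_i^{-3/4}$ and
\[
|\n^k(v_i-U)|\le CR_i^{-3/4}U^{k+1/4}\qquad\text{in }B^+_{R_i/2},\quad k=0,1,2.
\]
\end{pro}

\begin{proof}
We drop the index $i$. Let $e=\sup_{B_R^+}U^{-1/4}|v-U|+\tau+|\n K(0)|$. In $B_R^+$ we have $\la\le U$ and $\la\le CR^{-3/4}U^{1/4}$. By \eqref{e:kappa}, also $\la\kappa|y|^2U^q\le C\la U$. Writing $Kv^q-U^3=(v^q-U^q)+(U^q-U^3)+(K-1)v^q$, we find
\begin{equation}\label{e:err}
|\cL(v-U)|\le C\la U^2\le CR^{-3/4}U^{9/4},\qquad|\pa_\nu(v-U)|\le CeU^{3/2}+CR^{-3/4}U^{5/4}.
\end{equation}

Suppose that $eR^{3/4}\to\infty$. Then $(v-U)/e$ converges in $C^1_{\rm loc}$ to a harmonic function $\psi$ with $|\psi|\le U^{1/4}$ and
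\[
\pa_\nu\psi=3U^2\psi+(\beta\cdot y'-\gamma\log U)U^3,\qquad\beta=\lim\n K(0)/e,\quad\gamma=\lim\tau/e.
\]
By Green's formula, the last term is orthogonal on $\R^2$ to $\pa_1U$, $\pa_2U$ and $Z=\frac12U+y\cdot\n U$. We have $\int_{\R^2} y_jU^3\pa_jU=-\frac14\int_{\R^2} U^4$ and $\int_{\R^2} U^3Z\log U=\frac18\int_{\R^2} U^4$, and the mixed terms vanish by parity. Hence $\beta=0$ and $\gamma=0$. Since $\psi$ and its tangential gradient vanish at $0$, Lemma \ref{l:nondeg} gives $\psi=0$.

Together with \eqref{e:err}, this shows that $|\pa_\nu(v-U)|\le o(e)U^{5/4}$ on all of $D_R$. Also $|\cL(v-U)|\le o(e)U^{9/4}$ in $B_R^+$, and $|v-U|\le U\le o(e)U^{1/4}$ on $S_R$. For a small fixed $\e>0$, the function $\bar\psi=U^{1/4}-\e y_3U^{5/4}$ is comparable to $U^{1/4}$. As $r_0$ is small, it satisfies $-\cL\bar\psi\ge cU^{9/4}$ and $\pa_\nu\bar\psi\ge\e U^{5/4}$. The maximum principle gives $|v-U|\le o(e)U^{1/4}$. Thus $e=o(e)$, a contradiction.

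So $e\le CR^{-3/4}$. On a half annulus $|y|\sim s$, rescale $s(v-U)$ to unit size. It is $O((s/R)^{3/4})$, and so are the $C^2$ norms of the inhomogeneous terms in its equation, while the coefficient $s^{2-q}K(s\,\cdot)$ is bounded in $C^2$. H\"older and Schauder estimates give the cases $k=1,2$.
\end{proof}

In particular $R_i^{\tau_i}\to1$. Define
\[
P(r,f)=\int_{S_r}\Big(\frac12f\pa_rf+r(\pa_rf)^2-\frac r2|\n f|^2\Big).
\]
Expanding the integrand, we see that if $|\phi|+|x||\n\phi|\le C$, then
\begin{equation}\label{e:P}
P\big(r,|x|^{-1}+\phi\big)=-\pi\fint_{S_r}(\phi+r\pa_r\phi)+O(r).
\end{equation}
In the coordinates at $x_i$, put
\[
I_i(r)=\int_0^r\Big(\fint_{D_s}\Delta H_i\Big)\frac{s^3\,ds}{(\la_i^2+s^2)^2},\qquad\Omega_i(r)=\sup_{D_r}|\n^2H_i|.
\]

\begin{pro}\label{p:poh}
Under \eqref{e:rho},
\begin{equation}\label{e:grad}
|\n H_i(x_i)|\le Ch_i\big(\la_i\rho_i^{-2}+\la_i|\log\la_i|\big)+C\la_i,
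\end{equation}
and for $\la_i\le r\le\rho_i/2$,
\begin{equation}\label{e:dil}
P\Big(r,\frac{u_i}{\mu_i}\Big)\ge\frac{\pi}{q_i+1}\kappa_iI_i(r)-C\Big(\la_i^{1/2}r^{-3/2}+(r/\rho_i)^{3/4}+\kappa_i\Omega_i(r)\Big).
\end{equation}
\end{pro}

\begin{proof}
Test the equation of $v$ with $\eta\,\pa_jv$, where $j\in\{1,2\}$ and $\eta$ cuts off between $B^+_{R/4}$ and $B^+_{R/2}$. By \eqref{e:A}, the tangential derivatives of $\cA(\la y)$ are $O(\la^2|y|)$. Since $|\n v|\le CU^2$, integration by parts gives
\[
\int_{\R^2}\pa_j\big(\eta\,J(\la y)K\big)v^{q+1}=O(R^{-2}+\la^2\log R).
\]
As $|K|\le C(1+|y|)$, the terms in which $\eta$ or $J$ is differentiated have the same order. Moreover $\pa_jK=\pa_jK(0)+O(\la\kappa|y|)$. So $|\n K(0)|\le C(R^{-2}+\la^2\log R+\la\kappa)$. This gives \eqref{e:grad}, because $\n K(0)=\kappa\n H_i(x_i)$. It also gives $|\n K(0)|\le C/R$.

Let $\ell=r/\la$ and $\dot v=\frac12v+y\cdot\n v$. Integrating $\dv(\dot v\n v-\frac12|\n v|^2y)=\dot v\Delta v$, we get
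\begin{align*}
P(\ell,v)={}&\frac\tau{2(q+1)}\int_{D_\ell}Kv^{q+1}+\frac1{q+1}\int_{D_\ell}(y\cdot\n K)v^{q+1}\\
&-\frac \ell{q+1}\int_{\pa D_\ell}Kv^{q+1}+\int_{B_\ell^+}\dot v\Delta v.
\end{align*}
The first term is nonnegative for large $i$, since $\int_{D_R}|K-1|U^4\to0$. In the second we use $|v^{q+1}-U^4|\le CR^{-3/4}U^{13/4}$ and $\int_{\pa D_s}y\cdot\n K=s\int_{D_s}\Delta K$, and obtain
\[
\int_{D_\ell}(y\cdot\n K)v^{q+1}=\pi\la\kappa I(r)+O\big(R^{-3/2}+\la(\ell/R)^{3/4}\big).
\]
The third term is $O(\ell^{-2}+\la\kappa\Omega(r))$. In the fourth, $\Delta v=-2\la y_3\Pi_{jk}\pa_{jk}v+O(\la^2U)$. The integral of $y_3Z\,\Pi_{jk}\pa_{jk}U$ over $B_\ell^+$ vanishes, because $\Pi$ is trace-free and $U$ is radial in $y'$. By Proposition \ref{p:est} the fourth term is therefore $O(\la(\ell/R)^{3/4}+\la^2\ell)=O(\la(r/\rho)^{3/4})$. Since $P(r,u_i/\mu_i)=\la^{-1}P(\ell,v)$, \eqref{e:dil} follows.
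\end{proof}

\section{Ruling out bubble accumulations}

The charge of a peak $y_i$ equals $1/F_i(y_i)$, where $F_i=H_iu_i^{q_i-2}$. We call a centered peak $x_i$ \emph{minimal with radius} $\delta_i\le r_0$ if
\[
F_i\le CF_i(x_i)\ \text{ on }D_{\delta_i}(x_i)\qquad\text{and}\qquad\la_i/\delta_i^2\to0.
\]
We shall use a standard selection of points. Let $f$ be continuous, let $f(z)>0$, and let $y$ maximize $(\e-d(\cdot,z))f$ on $D_\e(z)$. Then
\begin{equation}\label{e:pick}
f(y)\ge f(z),\qquad f\le2f(y)\ \text{ on the disc about $y$ of radius }\frac{\e f(z)}{2f(y)}.
\end{equation}

\begin{lem}\label{l:select}
Every tame blow-up point is the limit of a minimal peak. If blow-up points exist and all of them are tame, there is a minimal peak whose radius is independent of $i$.
\end{lem}

\begin{proof}
Let $p$ be tame, $z_i\to p$ and $a_i(z_i)\to\infty$. Applying \eqref{e:pick} to $a_i$ with $\e=a_i(z_i)^{-1/2}$ produces a peak converging to $p$. By Lemma \ref{l:peak}, $q=3$ and $F_i\ge c$ along this peak. If the $F_i$ are bounded above near $p$ (for the second claim, on $\Sigma$), we center the peak and are done.

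Otherwise we find $y_i$ and $\delta_i$ with $F_i\le2F_i(y_i)$ on $D_{2\delta_i}(y_i)$ and $\delta_iF_i(y_i)\to\infty$. For the first claim we apply \eqref{e:pick} to $F_i$ in the same way, so that $y_i\to p$. For the second we take a maximum point of $F_i$ and a constant $\delta_i$. In both cases $u_i(y_i)\to\infty$ and $\la_i=1/a_i(y_i)\to0$, so $y_i$ tends to a tame blow-up point. Moreover $\la_i/H_i(y_i)\le F_i(y_i)^{-2}$. Hence $\la_i/\delta_i^2\to0$, and $H_i/H_i(y_i)\to1$ on $D_{R\la_i}(y_i)$ for each $R$. The bound on $F_i$ now gives $a_i\le C/\la_i$ there. So $y_i$ is a peak, and we center it.
\end{proof}

\begin{pro}\label{p:radius}
Let $x_i$ be a minimal peak with radius $\delta_i$, and assume that
\begin{equation}\label{e:Ilow}
\delta_i\kappa_iI_i(r)\ge-C\qquad\text{for }\la_i\le r\le\delta_i.
\end{equation}
Then \eqref{e:rho} holds with some $\rho_i\ge c\delta_i$.
\end{pro}

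\begin{proof}
Let $\rho_i\le\delta_i$ be the largest radius for which $v_i\le2U$ in $B^+_{R_i}$. Then $R_i\to\infty$. Suppose that $\rho_i/\delta_i\to0$, and put
\[
\Gamma_i(z)=\rho_iu_i(\rho_iz)/\mu_i=R_iv_i(R_iz).
\]
By the maximality of $\rho_i$,
\begin{equation}\label{e:two}
\sup_{S_1}\Gamma_i\to2.
\end{equation}
We have $\pa_\nu\Gamma_i=R_i^{2-q_i}K_i(R_iz)\Gamma_i^{q_i}$, and the coefficient is $O(R_i^{-1}+\rho_i)$ on bounded sets. By Harnack's inequality, $\Gamma_i$ converges in the open half space to a harmonic function $\Gamma$. By Proposition \ref{p:est} the convergence holds in $C^1_{\rm loc}(\overline{B^+_{1/2}}\setminus\{0\})$, and $\Gamma=|z|^{-1}+\phi$ with $|\phi|\le C|z|^{-1/4}$ and $\pa_\nu\phi=0$ there. So the even extension of $\phi$ is harmonic across the origin.

We first show that $\phi\equiv0$. For fixed $t<1/2$, \eqref{e:dil} and \eqref{e:Ilow} give $P(t,\Gamma)=\lim\rho_iP(t\rho_i,u_i/\mu_i)\ge0$. By \eqref{e:P}, $\phi(0)\le0$. Next, Lemma \ref{l:mono} between the radii $s\la_i$ and $t\rho_i$ gives, for small $t$,
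\[
t\Big(\fint_{S_t}\Gamma^{-2}\Big)^{-1/2}\ge s\Big(\fint_{S_s}U^{-2}\Big)^{-1/2}.
\]
The right side tends to $1$ as $s\to\infty$. Thus $\fint_{S_t}(1+t\phi)^{-2}\le1$, whereas $\fint_{S_t}\phi=\phi(0)\le0$. By strict convexity $\phi=0$ on $S_t$. Hence $\Gamma=|z|^{-1}$ in the whole open half space.

We claim that $\rho_ia_i\le C$ on $D_{2\rho_i}\setminus D_{\rho_i/2}$. If $\rho_ia_i(z_i)\to\infty$ at points $z_i$ of this annulus, apply \eqref{e:pick} to $a_i$ with $\e=(\rho_i/a_i(z_i))^{1/2}$. We obtain a peak $y_i$ of scale $o(\rho_i)$ with $y_i/\rho_i\to z_*\ne0$. By minimality its charge is at least $c\mu_i$. Then \eqref{e:charge} gives $s\Gamma(z_*+se_3)\ge c$ for all $s>0$, which is false for small $s$.

By the claim and Lemma \ref{l:lin}(ii), $\Gamma_i$ is bounded near $S_1$ up to the boundary. So $\Gamma_i\to1$ uniformly on $S_1$, contrary to \eqref{e:two}.
\end{proof}

\begin{cor}\label{c:crit}
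If $x_i\to p$ is a minimal peak, then $\n H(p)=0$ and $|\n H_i(x_i)|\le CH_i(x_i)$. In particular, every blow-up point is a critical point of $H$.
\end{cor}

\begin{proof}
Replace $\delta_i$ by $\min(\delta_i,\la_i^{1/3})$. Then \eqref{e:Ilow} holds, since $|I_i|\le C|\log\la_i|$. Proposition \ref{p:radius} and \eqref{e:grad} give $|\n H_i(x_i)|\le o(h_i)+C\la_i$, and $\la_i\le Ch_i$ by \eqref{e:kappa}. The last statement follows from Lemmas \ref{l:tame} and \ref{l:select}.
\end{proof}

\section{Compactness of the solutions}

We first deal with the points left out in Lemma \ref{l:tame}.

\begin{lem}\label{l:wild}
In case {\rm(c)}, a point $p\in\cZ(H)$ with $\Delta_\Sigma H(p)<0$ is not a blow-up point.
\end{lem}

\begin{proof}
The Hessian of $H$ at $p$ has a negative eigenvalue. By the Morse lemma with a parameter, there are smooth coordinates on $\Sigma$, orthonormal at $p$, in which $H=f(x_1)-\beta x_2^2$ with $\beta>0$. If $f\le0$ near $0$, then $a_i\le0$ near $p$ and we are done. Otherwise we may assume that $f(t)>0$ for arbitrarily small $t>0$. By (c), $|f'|\ge cf^\theta$ at the points near $0$ where $f>0$. So $f$ has no positive local maximum near $0$. It follows that $f>0$ and $f'\ge cf^\theta$ for all small $t>0$, whence $f(t)\ge ct^{1/(1-\theta)}$. Thus $f$ vanishes to a finite order $k\ge2$. After a change of $x_1$ with derivative $1$ at $0$,
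\[
H=c_0x_1^k-\beta x_2^2,\qquad c_0>0.
\]

Let $x_3$ be the distance to $\Sigma$. In these coordinates \eqref{e:coord} holds with $\cA=I+O(|x|)$. The conormal derivative of $u_i$ is $J_iHu_i^{q_i}$, where $\log J_i$ is bounded in $C^2$. Fix a small $r$. As $p$ is an isolated critical point, Corollary \ref{c:crit} shows that $u_i$ is bounded in $C^1$ near $\overline{S_r}$. Put $\cE_i=\int_{B_r^+}|\n u_i|^2$, and write $O_r(1)$ for quantities bounded independently of $i$. Poincar\'e's inequality gives $\int_{B_r^+}(u_i^2+u_i|\n u_i|)\le Cr\cE_i+O_r(1)$. For $\sigma$ bounded in $C^1$, testing with $\sigma u_i$ therefore gives
\begin{equation}\label{e:en}
\int_{D_r}\sigma J_iHu_i^{q_i+1}=(\sigma(0)+O(r))\cE_i+O_r(1).
\end{equation}

If $k$ is even, let $X=x\cdot\n$ and $\gamma=1$. If $k$ is odd, let $X=r\pa_1$ and $\gamma=0$. In both cases $|X|\le r$, $\n X=\gamma I$, and $XH\ge2H$ on $D_r$. Testing with $Xu_i$ gives
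\[
\int_{D_r}J_iHu_i^{q_i}Xu_i=\big(-\tfrac\gamma2+O(r)\big)\cE_i+O_r(1).
\]
Integrate the left side by parts and use \eqref{e:en} with $\sigma=2\gamma+X\log J_i$. We find
\[
\int_{D_r}J_i(XH)u_i^{q_i+1}=\big(-\tfrac12\gamma\tau_i+O(r)\big)\cE_i+O_r(1).
\]
By \eqref{e:en} with $\sigma=2$, the left side is at least $(2-Cr)\cE_i+O_r(1)$. For small $r$ we conclude that $\cE_i$ is bounded.

Hence $u_i$ is bounded in $L^4(D_r)$, and $\|a_i\|_{L^2(D_s)}\le C\sup_{D_s}|H|$ is uniformly small for small $s$. Testing with $\eta^2u_i^3$, for a cut-off function $\eta$ in $B_s^+$, bounds $u_i$ in $L^8(D_{s/2})$. Then $a_i$ is bounded in $L^4(D_{s/2})$, and Moser's iteration bounds $u_i$ near $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Consider a sequence as in Section 2. If it has no blow-up point, it is bounded in $L^\infty$, hence in $C^{2,1/2}$. From $\|u_i\|^2=\int_\Sigma H_iu_i^{q_i+1}\le C\|u_i\|^{q_i+1}$ we get $\|u_i\|\ge c$ and $\max u_i\ge c$, and Harnack's inequality gives $u_i\ge c$. So all the bounds, with the stated uniformity, follow once blow-up is excluded.

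Suppose that there is a blow-up point. By Lemmas \ref{l:tame}, \ref{l:wild} and \ref{l:select}, there is a minimal peak $x_i\to p$ with a fixed radius $\delta$, which we may decrease. In case (c), Corollary \ref{c:crit} gives $|\n H(x_i)|\le CH(x_i)$ with $H(x_i)>0$, and this forces $H(p)>0$. In the other cases it shows that $H(p)>0$ or $p\in\cZ(H)$. So one of three situations occurs.
\begin{itemize}
\item[(I)] $H(p)>0$. Then $\kappa_i\le C\la_i$, so $\kappa_iI_i\to0$ uniformly.
\item[(II)] $p\in\cZ(H)$ and $\Delta_\Sigma H(p)>0$. For small $\delta$ we have $I_i\ge0$ on $(0,\delta]$, and $I_i(r)\to\infty$ for each fixed $r$.
\item[(III)] We are in case (b), $p\in\cZ(H)$ and $\n^2H(p)=0$. Then $\Omega_i(r)\le Cr^\alpha+o(1)$. Take $s=h_i^{1/(2+\alpha)}$ in
\[
0\le\fint_{\pa D_s}H_i\le h_i+\tfrac14\Delta_\Sigma H_i(x_i)s^2+Cs^{2+\alpha}.
\]
This gives $\Delta_\Sigma H_i(x_i)\ge-Ch_i^{\alpha'}$, where $\alpha'=\alpha/(2+\alpha)$. As $h_i=\la_i/\kappa_i$,
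\[
\kappa_iI_i(r)\ge-C\kappa_i^{1-\alpha'}\la_i^{\alpha'}|\log\la_i|-Cr^\alpha=-Cr^\alpha+o(1).
\]
\end{itemize}
In each situation \eqref{e:Ilow} holds, so \eqref{e:rho} holds with a fixed radius $\rho\le\delta$, and $\la_i^{\tau_i}\to1$. By Proposition \ref{p:est}, $u_i/\mu_i$ converges in $C^1_{\rm loc}(\overline{B^+_{\rho/4}(p)}\setminus\{p\})$ to a function $\Gamma=|x|^{-1}+O(|x|^{-1/4})$. In particular the left side of \eqref{e:dil} is bounded for fixed $r$. In situation (II) this forces $\kappa_i\to0$. By \eqref{e:kappa}, $\mu_i\to0$ in both (I) and (II). In all three situations we obtain
\begin{equation}\label{e:fin}
P(r,\Gamma)\ge-Cr^\alpha,\qquad\pa_\nu\Gamma=(\lim\mu_i^2)H\Gamma^3=O(|x|^{\alpha-1}),\qquad\mu_i^{q_i-1}\max H_i^-\to0.
\end{equation}

Let $G_p$ be the Green function of Lemma \ref{l:green}, and let $E=\Gamma-G_p$. Then $L_gE=0$, $E=O(|x|^{-1/4})$, and $\pa_\nu E\in L^s$ for some $s>2$. So the singularity of $E$ is removable and $E$ is H\"older continuous. Rescaled Schauder estimates give $|x||\n E|\to0$ at $p$.

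We claim that $E\ge0$. Fix $\e>0$. For small $s$ and large $i$, the function $f_i=((1-\e)G_p-u_i/\mu_i)^+$ vanishes on $S_s(p)$. Consider it on $M\setminus B_s^+(p)$ and extend it by zero. On its support $u_i/\mu_i\le C_s$, so testing both equations with $f_i$ gives
\[
\|f_i\|^2\le C_s\,\mu_i^{q_i-1}\max H_i^-\int_\Sigma f_i.
\]
By \eqref{e:fin}, $f_i\to0$, and the claim follows. Now \eqref{e:P} and Lemma \ref{l:green} give
\[
\lim_{r\to0}P(r,\Gamma)=-\pi\big(A(p)+E(p)\big)<0.
\]
This contradicts \eqref{e:fin} and proves the a priori bounds.

It remains to compute the degree. Let $Tf$ be the solution of $L_gv=0$, $B_gv=f$. Its boundary trace defines a compact operator on $C(\Sigma)$. The total degree is that of $u\mapsto u-T(Hu^q)$ on $\{1/\Lambda<u<\Lambda\}\subset C(\Sigma)$ at $0$, for large $\Lambda$. It is unaffected by the conformal change of Section 2, and by the bounds it is independent of $q$. Take $q=5/4$ and deform $H$ to $1$ through $(1-t)H+t$. Estimate \eqref{e:m} is uniform in $t$. If $\max a=a(y)=1/\la$ with $\la\le r_0$, Lemma \ref{l:lin}(ii) gives $u(y)\le C\la^{-2}$, so $1/\la\le C\la^{-1/2}$. Thus $a$ is bounded above, and the solutions are bounded above and below along the deformation.

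For $H=1$ we use the fixed point index in the cone $\{u\ge0\}$, as in \cite{FLN}. Let $u=T(u^q+t)$ with $t\ge0$. The kernel of $T$ is bounded below, so $\min u\ge c\int_\Sigma(u^q+t)$. This bounds $\min u$, $t$ and $\int_\Sigma u^q$. Then $\|u\|_\infty\le C\|u^q+t\|_{L^3}\le C(1+\|u\|_\infty^{5/6})$ bounds $u$. Hence $T(u^q)$ has index $0$ on large balls of the cone. On small balls it has index $1$, by the homotopy $sT(u^q)$. The nonzero fixed points lie in the interior of the cone, so their total degree is $-1$.
\end{proof}

\section{Solutions with large energy}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1/2]$ and supported in $[0,1)$. Let $d_p$ be the distance from $p$ on $\Sigma$, truncated at $1$.

\begin{pro}\label{p:LS}
Let $H_0\in C^2(\Sigma)$, $p\in\cZ(H_0)$ and $\delta\ge0$. Suppose that $Q=\n^2H_0(p)-2\delta I$ is invertible and that $\beta=2\delta-\Delta_\Sigma H_0(p)>0$. Let $\eta\in C^\infty(\Sigma)$ equal $1$ near $p$, and put
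\[
H_\e=H_0+\e\eta-\delta\,d_p^2\,\chi(d_p/\sqrt\e).
\]
For every small $\e>0$ there is $\sigma>0$ such that, whenever $H\in C^2(\Sigma)$ and $\|H-H_\e\|_\infty\le\sigma$, some $u\in\cM_{H,3}$ satisfies $\|u\|^2\ge1/\e$.
\end{pro}

\begin{proof}
We solve $v=T(Kv_+^3)$ with $K=H_\e/\e$, and then take $u=\e^{-1/2}v$. The operator $T:L^{4/3}(\Sigma)\to H^1(M)$ is bounded, and $\langle Tf,\phi\rangle=\int_\Sigma f\phi$ for the scalar product of $\|\cdot\|$. Unmarked integrals and $L^s$ norms are taken on $(\Sigma,g)$.

\medskip\noindent\emph{Step 1: the approximate solution.} With $A(p)>0$ from Lemma \ref{l:green}, let $t_0=4A(p)/\beta$ and
\[
\la=\frac{t\e}{|\log\e|},\qquad\xi=\exp_p(\e\zeta),\qquad(t,\zeta)\in\mathcal B=[t_0/2,2t_0]\times\{|\zeta|\le1\}.
\]
All estimates will be uniform on $\mathcal B$ as $\e\to0$. In normal coordinates of $\Sigma$ at $\xi$, chosen smoothly in $\xi$, put $U_\la=\la^{1/2}(\la^2+|x|^2)^{-1/2}$ and $\chi_0=\chi(|x|/r_0)$. Define
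\begin{gather*}
\cU=\chi_0U_\la,\qquad Z_0=\chi_0\la\pa_\la U_\la,\qquad Z_j=\chi_0\la\pa_jU_\la\quad(j=1,2),\\
W=T(\cU^3),\qquad Y_j=T(3\cU^2Z_j)\quad(j=0,1,2).
\end{gather*}
On $\R^2$ we have $|x|^{-1}*U_\la^3=2\pi U_\la$, $\int_{\R^2} U_\la^3=2\pi\la^{1/2}$ and $\int_{\R^2} U_\la^4=\pi$. By Lemma \ref{l:green}, the kernel of $2\pi T$ in these coordinates is
\[
J(x)G_x(y)=|x-y|^{-1}+\Phi_x+A(x)+O\big(|x|^2|x-y|^{-1}+|x-y|^{1/2}\big).
\]
The first error term contributes $O(\la^{3/2}|\log\la|)$ to $W$ and $Y_j$. Hence on $\Sigma$
\begin{equation}\label{e:W}
|W-\cU|+|Y_j-Z_j|\le C\la^{1/2}.
\end{equation}
Moreover $\la^{-1/2}(W-\cU)(\la y)\to A(p)+\frac1{2\pi}(\Phi_p*U_1^3)(y)$ for each $y\in\R^2$. The convolution is a second harmonic in the angular variable, so it is orthogonal to the rescaled limits of $\cU^2Z_j$. By dominated convergence,
\begin{equation}\label{e:massterm}
\int3\cU^2Z_0(W-\cU)=\pi A(p)\la+o(\la),\qquad\int3\cU^2Z_j(W-\cU)=o(\la)\quad(j=1,2).
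\end{equation}
The functions $\cU$, $W$, $Z_j$, $Y_j$ are all $O(\Theta)$, where $\Theta=\la^{1/2}/(\la+d_\xi)$. We have $\|\Theta\|_4\le C$, $\|\Theta\|_2=o(1)$ and $\|\Theta^2\|_{4/3}\le C\la^{1/2}$. Since $H_\e$ is bounded in $C^2$, we have $|K-1|\le C(\e+d_\xi^2/\e)$. As $\la/\e\to0$, it follows that
\begin{equation}\label{e:K}
\begin{aligned}
\|(K-1)\Theta^3\|_{4/3}&=o(\la^{1/2}),&\|(K-1)\Theta^2\|_2&=o(1),\\
\|(K-1)\Theta\|_4&=o(\la^{-1/2}),&\|K-1\|_\infty&=o(\la^{-1}).
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 2: the reduction.} Let $\mathsf P$ be the orthogonal projection of $H^1(M)$ onto $X=\{Y_0,Y_1,Y_2\}^\perp$. The operator $\phi\mapsto\phi-\mathsf PT(3\cU^2\phi)$ on $X$ is Fredholm of index zero. We claim that it has a uniformly bounded inverse. Otherwise there are $\e\to0$ and $\phi\in X$ with $\|\phi\|=1$ and $\phi-T(3\cU^2\phi)=\sum c_jY_j+o(1)$. The matrix $\langle Y_j,Y_k\rangle$ tends to a positive diagonal one. Pairing with $Y_k$, and using $\int\cU^2Z_k\phi=0$ and \eqref{e:W}, gives $c_k\to0$. The weak limit of $\la^{1/2}\phi(\la\,\cdot)$ then vanishes, by Lemma \ref{l:nondeg} and orthogonality. So $\int\cU^2\phi^2\to0$, and pairing with $\phi$ gives $\|\phi\|\to0$, a contradiction.

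Put $\cN(\phi)=K(W+\phi)_+^3-\cU^3-3\cU^2\phi$. The projection of our equation for $v=W+\phi$ is
\[
\phi-\mathsf PT(3\cU^2\phi)=\mathsf PT\cN(\phi),\qquad\phi\in X.
\]
By \eqref{e:W} and \eqref{e:K}, $\|\cN(0)\|_{4/3}=o(\la^{1/2})$. Pointwise,
\begin{equation}\label{e:N}
|\cN'(\phi)|\le C|K-1|(\Theta^2+\phi^2)+C(\Theta+|\phi|)(\la^{1/2}+|\phi|),
\end{equation}
and the right side is $o(1)$ in $L^2$ when $\|\phi\|\le\la^{1/2}$. The contraction principle in this ball gives a solution with $\|\phi\|=o(\la^{1/2})$, continuous in $(t,\zeta)$. The function $v$ solves the full equation if the three numbers
\[
\cE_j=\langle T(Kv_+^3)-v,Y_j\rangle=\int\cN(\phi)Y_j+\int3\cU^2\phi\,(Y_j-Z_j)
\]
vanish. The last integral is $o(\la)$. By \eqref{e:K} and \eqref{e:N}, so is $\int(\cN(\phi)-\cN(0))Y_j$. Expanding $\cN(0)=(K-1)W^3+W^3-\cU^3$ with \eqref{e:W} and \eqref{e:K}, we arrive at
\begin{equation}\label{e:E}
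\cE_j=\int(K-1)\cU^3Z_j+\int3\cU^2Z_j(W-\cU)+o(\la).
\end{equation}

\medskip\noindent\emph{Step 3: the reduced equation.} Write $K=K(\xi)+\n K(\xi)\cdot x+\mathcal R(x)/\e$. Then $K(\xi)-1=O(\e)$, $\n K(\xi)=Q\zeta+o(1)$ and $|\mathcal R|\le C|x|^2$. As $\int\cU^3Z_j=O(\la)$, the constant term contributes $o(\la)$ to \eqref{e:E}. For $j=1,2$ the linear term contributes $-\frac\pi4\la(Q\zeta)_j+o(\la)$, and $\mathcal R$ contributes $O(\la^2/\e)=o(\la)$.

For $j=0$ the linear term contributes $O(\la^2)$, by parity. With $s=|x|$ we have
\[
\cU^3Z_0=\chi_0^4\,\frac{\la^2(s^2-\la^2)}{2(s^2+\la^2)^3}.
\]
The mean of $\mathcal R/s^2$ on the circle of radius $s$ is bounded. It tends uniformly to $\frac14\Delta_\Sigma H_0(p)-\delta$ for $\la\le s\le\sqrt\e/4$, and to $\frac14\Delta_\Sigma H_0(p)$ for $2\sqrt\e\le s\le1/|\log\e|$. Each of these ranges has logarithmic length $(\frac12+o(1))|\log\e|$, and the other radii contribute $o(\la)$. Therefore
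\[
\int(K-1)\cU^3Z_0=\frac{\pi\la^2|\log\e|}\e\Big(-\frac\beta4+o(1)\Big)=-\frac\pi4\beta t\la+o(\la).
\]
By \eqref{e:massterm} and \eqref{e:E},
\[
\frac4{\pi\la}(\cE_0,\cE_1,\cE_2)\longrightarrow\big(\beta(t_0-t),\,-Q\zeta\big)\qquad\text{uniformly on }\mathcal B.
\]
The limit has degree $\pm1$ at $0$. So for small $\e$ the map $(\cE_j)$ has a zero in $\mathcal B$, and there $\|v\|^2=\pi+o(1)$.

For fixed $\e$, the contraction and the map $(\cE_j)$ depend continuously on $K\in C(\Sigma)$. Hence a zero, with $\|v\|\ge1$, persists for $K=H/\e$ when $H$ is uniformly close to $H_\e$. Testing with $v^-$ shows that $v\ge0$. By \cite{Ch} and Schauder theory $v\in C^2(M)$, and $v>0$ by Hopf's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(a) Let $p\in\cZ(H)$ with $\Delta_\Sigma H(p)\le0$, and let $\eta$ be a cut-off function near $p$. For all small $s>0$, the function $H_0=H-s\eta d_p^2$ satisfies the hypotheses of Proposition \ref{p:LS} with $\delta=0$. Let $s\to0$, and choose $\e\le s$ small enough for each $s$.

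For (b) and (c) we start with a smooth function $H^{(0)}$ having distinct critical zeros $p_k\to p_\infty$. Take cut-off functions $0\le\eta_k\le1$, equal to $1$ near $p_k$, with small disjoint supports not containing $p_\infty$.

In case (b), let $H^{(0)}$ be the square of a smooth nonnegative function which vanishes exactly at the $p_k$ and at $p_\infty$. Its Hessian vanishes at these points. Put $\delta_k=2^{-k}$.

In case (c), let $H^{(0)}=-x_2^2-e^{-1/x_1^2}\sin^2(1/x_1)$ in a chart about $p_\infty$, and let $p_k=(1/(k\pi),0)$ for large $k$. The Hessian at $p_k$ is negative definite. Put $\delta_k=0$.

Define $H^{(k)}$ inductively as the function $H_\e$ of Proposition \ref{p:LS} for the data $H^{(k-1)},p_k,\delta_k,\eta_k$ and a small $\e=\e_k$. Let $\sigma_k$ be the corresponding constant. We require
\[
\e_k\le2^{-k}\min(1,\sigma_1,\dots,\sigma_{k-1}),\qquad\e_k\|\eta_k\|_{C^{k+2}}\le2^{-k}.
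\]
The increment $H^{(k)}-H^{(k-1)}$ lies between $0$ and $\e_k$, equals $\e_k$ at $p_k$, and has $C^2$ norm at most $C2^{-k}$. So $H^{(k)}$ converges in $C^2$ to a function $H$. In case (b), $H$ is positive except at $p_\infty$. In case (c) the convergence is in $C^\infty$, and $H$ changes sign. Since $\|H-H^{(k)}\|_\infty\le\sigma_k$, for every $k$ there is $u_k\in\cM_{H,3}$ with $\|u_k\|^2\ge2^k$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{thm}{0}
\setcounter{equation}{0}

We gather here the known results used above. The first is due to Hu \cite{Hu} for $q<3$ and to Li and Zhu \cite{LZ1} for $q=3$; see also \cite{Ou}.

\begin{thm}\label{t:class}
Let $1<q\le3$, and let $v\in C^2(\overline{\R^3_+})$ be positive and harmonic, with $\pa_\nu v=v^q$. Then $q=3$, and $v(y)=s^{1/2}U(s(y-y_0))$ for some $s>0$ and $y_0\in\pa\R^3_+$.
\end{thm}

The next lemma says that $\psi/U$ corresponds to a first Steklov eigenfunction of the ball; see \cite[Lemma 2.1]{Al} and \cite{KMW}.

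\begin{lem}\label{l:nondeg}
Let $\psi$ be harmonic in $\R^3_+$, with $\pa_\nu\psi=3U^2\psi$. Assume either that $|\psi|\le CU^s$ for some $s>0$, or that $\psi\in L^6$ and $\n\psi\in L^2$. Then $\psi$ is a linear combination of $\pa_1U$, $\pa_2U$ and $\frac12U+y\cdot\n U$.
\end{lem}

We also need the positive mass theorem of Almaraz, Barbosa and de Lima \cite{ABL}, in the form stated in \cite[Section 3]{AQW}.

\begin{thm}\label{t:pmt}
Let $(\hat M,\hat g)$ be a three-manifold with boundary which is asymptotic to $\R^3_+$, of order greater than $1/2$. Suppose that its scalar and mean curvatures are nonnegative and integrable. Then
\[
\lim_{R\to\infty}\Big(\int_{S_R}(\pa_k\hat g_{jk}-\pa_j\hat g_{kk})n_j+\int_{\pa D_R}\hat g_{j3}n_j\Big)\ge0,
\]
with equality only if $\hat M$ is isometric to $\R^3_+$.
\end{thm}

\begin{lem}\label{l:green}
Let $(M,g)$ be as in Theorem \ref{t:main}, with $R_g>0$ and $h_g=0$. Write $Tf=\frac1{2\pi}\int_\Sigma G_\xi\,f(\xi)\,d\sigma(\xi)$. Then $G_\xi\ge c>0$, and in Fermi coordinates at $\xi$, uniformly in $\xi$,
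\[
G_\xi=|x|^{-1}+\Phi_\xi(x)+A(\xi)+O(|x|^{1/2}).
\]
The $k$-th derivatives of the remainder are $O(|x|^{1/2-k})$. The function $\Phi_\xi$ is homogeneous of degree zero, smooth off the origin, linear in $\Pi$, and a second harmonic in the angle about the $x_3$-axis. The function $A$ is continuous and positive.
\end{lem}

\begin{proof}
The function $-6x_3\Pi(x',x')$ has mean zero on the unit hemisphere. Let $\Phi_\xi$ be the solution with mean zero of $\Delta_{S^2}\Phi=-6x_3\Pi(x',x')$, $\pa_\nu\Phi=0$, extended homogeneously. By uniqueness it has the stated symmetries. By \eqref{e:A}, the function $\chi(|x|/r_0)(|x|^{-1}+\Phi_\xi)$ has zero normal derivative off $\xi$, and its image under $L_g$ is $O(|x|^{-1})$. So it differs from $G_\xi$ by an element of $W^{2,2}(M)\subset C^{0,1/2}(M)$, which depends continuously on $\xi$. Rescaled Schauder estimates give the bounds on derivatives, and the maximum principle gives $G_\xi\ge c$.

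The metric $\hat g=G_\xi^4g$ on $M\setminus\{\xi\}$ is scalar flat with minimal boundary. In the coordinates $z=x/|x|^2$,
\[
\hat g=(1+4A(\xi)|z|^{-1})I+k_\Pi(z)+O(|z|^{-3/2}).
\]
Here $k_\Pi$ is homogeneous of degree $-1$, linear in $\Pi$, and equivariant under rotations about the $z_3$-axis. Its contribution to the limit in Theorem \ref{t:pmt} is a rotation invariant linear function of the trace-free matrix $\Pi$, hence zero. So the limit equals $16\pi A(\xi)$. If it vanished, $M\setminus\{\xi\}$ would be conformal to $\R^3_+$, and $M$ to the ball. Thus $A(\xi)>0$.
\end{proof}

\end{document}
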